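\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\defn[1]{{\bf #1}}
\newcommand\Grkn{Gr_k(\mathbb{A}^n)}
\newcommand\MM{\mathbb{M}}
\newcommand\br[2]{\langle #1\,|\,#2\rangle}
\newcommand\tile[4]{\begin{array}{r@{\,}c@{\,}l}
   &#2&\\ #1&\mbox{\Large$\square$}&#3\\ &#4& \end{array}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fusing}{fusing}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\north}{top}

\begin{document}

\title[IP pipe dreams and matrix Schubert varieties]
  {IP pipe dreams and transverse sections of matrix Schubert varieties}
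\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson expanded the equivariant $K$-class of an interval positroid
  variety in Schubert classes, as a positive sum over ``$K$-IP pipe
  dreams'', by following the variety through Vakil's degenerations.
  We give a short proof that involves no degeneration.
  Writing an identity matrix under a $k\times n$ matrix exhibits the
  variety as a transverse section of a matrix Schubert variety. Each
  row of a pipe dream then removes one row of that identity matrix,
  by a formula that is checked on two adjacent tiles.

  The fact that the tiles record Vakil's degenerations is recovered
  afterward, as a consequence of the expansion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{Interval positroid varieties}

Let $f$ be an upper triangular partial permutation of rank $n-k$, that
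is, an injection from an $(n-k)$-element subset $\dom f$ of
$[n]=\{1,\ldots,n\}$ into $[n]$, with $f(a)\geq a$. For a $k\times n$
matrix $M$ of rank $k$, write $M_{[i,j]}$ for its columns $i,\ldots,j$.
The \defn{interval positroid variety} of $f$ is
$$ \Pi_f := \Big\{\rowspan M\ :\ \rank M_{[i,j]} \leq
   j-i+1-\#\{a : i\leq a\leq f(a)\leq j\}\ \ \forall\, i\leq j\Big\} $$
inside $\Grkn$. For a string $\lambda$ of $k$ $1$s and $n-k$ $0$s, the
\defn{opposite Schubert variety} is
$$ X^\lambda := \Big\{\rowspan M\ :\ \rank M_{[1,j]}\leq
   \#\{c\leq j:\lambda_c=1\}\ \ \forall j\Big\}. $$
Both carry the reduced structure. The ground field is arbitrary;
points are taken over its algebraic closure, and $H^*$ may be read as
the Chow ring.

The diagonal torus $T\leq GL(n)$, with characters $y_1,\ldots,y_n$,
acts by $M\mapsto Mt^{-1}$. The classes $[X^\lambda]$ of structure
sheaves are a basis of $K_T(\Grkn)$ over
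$\mathbb{Z}[\exp(\pm y_1),\ldots,\exp(\pm y_n)]$.
The main result of \cite{K} is a positive rule for expanding $[\Pi_f]$
in this basis. It extends Vakil's rule \cite{Vakil} for the cohomology
classes of Richardson varieties. Our purpose is to prove it more simply.

\subsection{$K$-IP pipe dreams}\label{ssec:KIP}

The \defn{labels} are $0$, $1$, and the \defn{letters} $A_1,\ldots,A_n$.
A \defn{word} is a nonempty list of distinct nonzero labels, in which
$1$ can only come last. A tile has a label on each horizontal edge,
and either $0$ or a word on each vertical edge. The tiles of \cite{K}
(drawn also in \cite{KL}) are
$$ \begin{array}{ccccc}
  \tile{V}{b}{V}{b} & \tile{0}{0}{b}{b} & \tile{0}{0}{0}{0} &
  \tile{Wb}{b}{0}{0} & \tile{Wb}{b}{Wbc}{c} \\[4ex]
  \text{\defn{crossing}} & \text{\defn{dot}} & \text{\defn{equivariant}} &
  \text{\defn{fusor}} & \text{\defn{displacer}}
\end{array} $$
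In a crossing, $V$ is $0$ or a word, $b$ does not occur in $V$, and
$b=0$ if $V$ ends in $1$. In the other tiles $b,c\neq 0$, and $W$ may be empty.

To see the \defn{pipes}, look only at the last symbol on each edge.
A crossing joins West to East and South to North; every other tile
joins West to North and South to East. Two pipes \defn{cross} only
where they are the two pipes of a crossing tile.

Let $w(f)$ be the string of length $n$ with $A_i$ in place $f(i)$, for
each $i\in\dom f$, and $1$s elsewhere. A \defn{$K$-IP pipe dream for $f$}
is a tiling $P$ of the boxes $(i,j)$, $1\leq i\leq j\leq n$ (in matrix
coordinates), with matching edges and the following boundary:\footnote{%
  In \cite{K} the letters are arbitrary, and tilings that differ only in
  their lettering are identified. We have chosen the representative in
  which each lettered pipe is named for the row where it ends.}
\begin{itemize}
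\item the box $(j,j)$ has West label $0$ and South label $w(f)_j$;
\item the box $(i,n)$ has East label $A_i$ if $i\in\dom f$, and $0$ otherwise;
\item the North side is a string $\lambda(P)$ of $0$s and $1$s.
\end{itemize}
There are also two nonlocal requirements:
\begin{itemize}
\item[(N1)] two lettered pipes cross at most once;
\item[(N2)] two pipes named in the same word must cross, in a row above
  that word.\footnote{%
  The position of this crossing is left implicit in the definition in
  \cite{K}, but is enforced by the list of admissible fusors in
  \cite[\S4.3]{K}. It cannot be dropped; see \S\ref{ssec:N2}.}
\end{itemize}
An \defn{IP pipe dream} is one with no displacers.

Let $\fusing(P)$ be the total of the lengths $|W|$ in the fusors of $P$,
let $\eq(P)$ count its equivariant tiles, and put
$$ \wt_K(P) := \prod_{(i,j)\text{ equivariant}} \big(1-\exp(y_j-y_i)\big)
   \prod_{(i,j)\text{ fusor}} \exp(y_j-y_i). $$

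\begin{Theorem}[{\cite[theorem 1.6]{K}}]\label{thm:KT}
  In $K_T(\Grkn)$,
  $$ [\Pi_f] = \sum_P (-1)^{\fusing(P)}\,\wt_K(P)\,[X^{\lambda(P)}], $$
  summed over the $K$-IP pipe dreams for $f$. Each of these satisfies
  \begin{equation}\label{eq:dim}
    \fusing(P)-\eq(P) = \dim\Pi_f-\dim X^{\lambda(P)}.
  \end{equation}
\end{Theorem}

By \eqref{eq:dim}, the coefficient contributed by $P$ is
$(-1)^{\dim\Pi_f-\dim X^{\lambda(P)}}$ times a product of factors
$\exp(y_j-y_i)-1$ and $\exp(y_j-y_i)$ with $i<j$. Such a product is a
polynomial in the $\exp(y_{i+1}-y_i)-1$ with nonnegative coefficients,
which is the positivity of \cite{AGM}. The rules in the other three
cohomology theories follow.

\begin{Theorem}[{\cite[theorems 1.1, 1.2, 1.5]{K}}]\label{thm:others}
  In $H^*_T(\Grkn)$,
  $$ [\Pi_f] = \sum_P \Big(\prod_{(i,j)\text{ \rm equivariant}}(y_i-y_j)\Big)
     [X^{\lambda(P)}], $$
  summed over the IP pipe dreams for $f$. In $H^*(\Grkn)$ the same holds
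  using only those with $\eq(P)=0$. In $K(\Grkn)$,
  $[\Pi_f]=\sum_P(-1)^{\dim\Pi_f-\dim X^{\lambda(P)}}[X^{\lambda(P)}]$,
  summed over the $K$-IP pipe dreams for $f$ with $\eq(P)=0$.
\end{Theorem}

\subsection{Stacking an identity matrix}

The proof has three steps.
\begin{enumerate}
\item Order the labels. Then the words, (N1), and (N2) can all be replaced
  by one inequality between the West and South labels of each tile.
\item Interval rank conditions on $M$ are Northwest rank conditions on the
  $(k+n)\times n$ matrix $\binom{M}{I}$. So $[\Pi_f]$ is the restriction
  of the class of a matrix Schubert variety.
\item A row of tiles expands a matrix Schubert class in classes that involve
  one matrix row fewer. After $n$ rows only $M$ is left, and the classes
  are the $[X^\lambda]$.
\end{enumerate}
We import two standard facts about matrix Schubert varieties, stated in
\S\ref{ssec:facts}: their basic description \cite{Fulton}, and the
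Demazure recursion for their classes \cite{KM}. We need nothing about
positroid varieties. By contrast, the argument in \cite{K} develops a
Monk formula for positroid varieties and a theory of flat limits of
$T$-invariant subvarieties. It also calls on the rational singularities
and reduced intersections of positroid varieties, and on the transition
formula for affine Stanley symmetric functions.

Several of the ingredients have a history. The tilings in step (1) are
$K$-theoretic bumpless pipe dreams. Lam, Lee and Shimozono \cite{LLS}
introduced bumpless pipe dreams as a simplification of IP pipe dreams, and
explained their formula heuristically by pulling Schubert varieties back
to certain positroid varieties; here the information flows the other way.
The identity in step (3) is a one-row form of the formula of Lascoux
\cite{Lascoux} and Weigandt \cite{Weigandt} for double Grothendieck
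polynomials. We do not quote that formula, but prove the identity directly.
The ideas of ordering the pipes to get local rules, and of passing a
Demazure operator through the tiles, come from the Yang--Baxter proofs of
Buciumas and Scrimshaw \cite{BS} and Fan, Guo and Xiong \cite{FGX}.
Working one row at a time, with a change of signs, cuts the verification
down to two cases. The transversality argument in step (2) is modeled on
\cite[lemma A4]{KaLu}. An earlier link between $[\Pi_f]$ and ordinary
permutations is Pawlowski's theorem \cite{Pawlowski} that its cohomology
class is represented by a Stanley symmetric function.

\subsection{Shifts and sweeps}\label{ssec:shifts}

The degenerations play no part in the proof just outlined, but their
description can be deduced from the formula. For $i<j$, let $\gamma_t$
add $t$ times column $i$ of $M$ to column $j$. The \defn{shift} of
$X\subseteq\Grkn$ is the flat limit of $\gamma_tX$ as $t\to\infty$, and
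the \defn{sweep} is the closure of $\bigcup_t\gamma_tX$.

Order the boxes of the triangle from the bottom row up, and from right
to left within a row. The \defn{slice} $s$ of an IP pipe dream at $(i,j)$
consists of the labels along the Southeast border of the region formed
by $(i,j)$ and the later boxes. It determines a partial permutation
$g(s)$, recalled in \S\ref{sec:vakil}.

\begin{Theorem}[{\cite[theorem 1.4]{K}}]\label{thm:vakil}
  Let $s$ be a slice at $(i,j)$, $i<j$, and let $s'$ range over the
  slices at $(i,j-1)$ that can follow it. The shift is \defn{safe}:
  the rank condition of $g(s)$ on an interval containing $j$ but not $i$,
  other than $[i+1,j]$, follows from that on a neighboring interval.
  \begin{enumerate}
  \item If the South or East label of $(i,j)$ is nonzero, then
    $\Pi_{g(s)}$ is $\gamma_t$-invariant, $s'$ is unique, and $g(s')=g(s)$.
  \item If both are $0$, then the equivariant tile can be placed, and its
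    $\Pi_{g(s')}$ is the sweep of $\Pi_{g(s)}$. The other $\Pi_{g(s')}$
    are the components of the shift, each of multiplicity $1$.
  \end{enumerate}
\end{Theorem}

We do not revisit the results of \cite[\S3]{K} on shifts of more general
subvarieties.

\subsection{Outline of the paper}

Steps (1), (2), (3) occupy \S\ref{sec:local}, \S\ref{sec:matrix},
\S\ref{sec:main} respectively, and complete the proofs of theorems
\ref{thm:KT} and \ref{thm:others}. In \S\ref{sec:vakil} we derive
theorem \ref{thm:vakil} from them.

\section{Making the rules local}\label{sec:local}

\subsection{Plain tiles}

Write $A_0:=1$, and order the labels with $0$ \emph{largest}:
$$ 1=A_0<A_1<\cdots<A_n<0. $$
A \defn{plain tile} has a single label on each edge. Its West label $c$
and South label $d$ satisfy
$$ c>d \qquad\text{or}\qquad d=0, $$
and it is one of
$$ \tile{c}{d}{c}{d}\ \text{(\defn{straight})} \qquad\qquad
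   \tile{c}{c}{d}{d}\ \text{(\defn{bent})}. $$
For $c=d=0$ these coincide, and we call the tile equivariant. Otherwise
we call a straight tile a crossing, and a bent tile a dot if $c=0$,
a fusor if $d=0$, and a displacer if $c,d\neq0$.
Let $\inv(w):=\#\{p<q: w_p>w_q\}$.

\begin{Proposition}\label{prop:local}
  Keeping only the last symbol on each edge is a bijection from the
  $K$-IP pipe dreams for $f$ to the tilings by plain tiles with the same
  boundary conditions. It preserves the names of the tiles. Moreover,
  $P$ has $\fusing(P)$ displacers, and $\inv(w(f))$ crossings of two
  nonzero pipes.
\end{Proposition}

\begin{proof}
  In either kind of tiling, the nonzero pipes start on the South edges of
  the diagonal and travel North and East. Their far ends, read along the
  North side and then down the East side, have weakly increasing labels.
  Hence, for nonzero pipes with labels $c\neq d$:
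  \begin{itemize}
  \item[$(*)$] if $c$ is at some stage on the Northwest side of $d$, then
    the two cross an odd number of times from there on iff $c>d$.
  \end{itemize}

  Take a tile in a $K$-IP pipe dream, with pipes $c$ and $d$ entering from
  the West and South. If either is $0$, the tile becomes plain. Otherwise
  the rules for tiles and words give $c\neq d$ and $c\neq1$, and we need
  $c>d$. This is clear if $d=1$. If both are letters, they cross exactly
  once from here on: in this tile if it is a crossing, by (N1), and in a
  higher row if it is a displacer, by (N1) and (N2). So $c>d$ by $(*)$.

  Conversely, take a plain tiling. There is only one way to restore the
  words. Going East along a row, a dot starts a word, a crossing copies it,
  a displacer appends its South label, and a fusor ends it. The lists so
  obtained are strictly decreasing, so they are words. A word crosses only
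  $0$ and labels smaller than all of its own, so the crossings are legal.
  A word reaching the East end of row $i$ ends in $A_i$, and has no other
  symbol, since the pipes $A_p$ with $p>i$ do not reach row $i$. Thus the
  boundary is correct, and every displacer lengthens a word that ends in
  a fusor. This gives the count of displacers.

  When two nonzero pipes cross, the one with the larger label passes from
  the Northwest side to the Southeast side. So they cannot cross again,
  which gives (N1), and with $(*)$ the count of crossings. Finally, the
  pipes in a word of length at least $2$ leave the top of that row in the
  order listed, hence in decreasing order. By $(*)$ they cross higher up,
  which is (N2).
\end{proof}

From \S\ref{sec:matrix} on, all tiles are plain.

\subsection{A remark on (N2)}\label{ssec:N2}

Let $n=7$ and $w(f)=1\,1\,1\,A_2A_1A_6A_7$. Let the pipe $A_2$ turn at
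$(4,4),(4,6),(3,6),(3,7),(2,7)$, and $A_1$ at $(3,5),(3,6),(1,6)$.
Let $A_6$ and $A_7$ turn once each, and the $1$s not at all. The word
$A_1A_2$ appears in row $3$, and these two pipes cross only at $(4,5)$,
\emph{below} it. This tiling is not produced by the procedure of
\cite[\S4.3]{K}. Since the terms with a given $\lambda$ cannot cancel,
admitting such tilings would make the formula false.

\section{Matrix Schubert varieties}\label{sec:matrix}

\subsection{Two standard facts}\label{ssec:facts}

For $v\in S_L$, the \defn{matrix Schubert variety} $\overline X_v$ consists
of the $L\times L$ matrices whose Northwest $p\times q$ submatrix has rank
at most $\#\{c\leq q: v(c)\leq p\}$, for all $p,q$. Its $K$-class, for the
torus that scales rows and columns, is a Laurent polynomial. Here the
coordinate function at $(p,q)$ has character $\exp(y_q)$ divided by a
character attached to row $p$. Let $\sigma_j$ exchange $y_j$ and $y_{j+1}$,
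and define the idempotent \defn{Demazure operator}
$$ \pi_jH := \frac{\exp(y_{j+1})\,H-\exp(y_j)\,\sigma_jH}
                  {\exp(y_{j+1})-\exp(y_j)}. $$
\begin{itemize}
\item[(F)] \cite[\S3]{Fulton} The variety $\overline X_v$ is irreducible,
  of codimension $\inv(v)$. It is already cut out by the conditions at
  those $(p,q)$ with $v(q)>p$ and $v^{-1}(p)>q$.
\item[(D)] \cite[theorem A]{KM} If $v(j)>v(j+1)$, then
  $\pi_j[\overline X_v]=[\overline X_{v\circ(j\leftrightarrow j+1)}]$.
\end{itemize}
Fact (D) is the recursion defining double Grothendieck polynomials, with
our matrices transposed from those of \cite{KM}. For flag manifolds it
goes back to Demazure \cite{Demazure}.

Let $\MM$ be the space of matrices $N=\binom MC$, with $M$ of size
$k\times n$ and $C$ of size $n\times n$. Write $N_{p,q}$ for the Northwest
$(k+p)\times q$ submatrix. The group $GL(k)\times T\times T$ acts by
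$(g,t',t)\cdot\binom MC=\binom{gMt^{-1}}{t'Ct^{-1}}$. Call the characters
of the middle factor $x_1,\ldots,x_n$, so that the coordinate $C_{ij}$ has
character $\exp(y_j-x_i)$.

For $0\leq m\leq n$, an \defn{$m$-string} is a string $w$ of $n$ labels from
$\{1,A_1,\ldots,A_m,0\}$, with exactly $k$ $1$s and no repeated letter. Put
\begin{align*}
  \rho_w(p,q) &:= \#\{c\leq q: w_c\leq A_p\}, \\
  Z^m_w &:= \{N\in\MM\ :\ \rank N_{p,q}\leq\rho_w(p,q)
            \text{ for } 0\leq p\leq m,\ 1\leq q\leq n\},
\end{align*}
and let $G^m_w:=[Z^m_w]\in K_{GL(k)\times T\times T}(\MM)$. As usual we
regard this ring as a subring of the Laurent polynomials on the maximal torus.

These are matrix Schubert varieties. To see it, turn $w$ into a permutation
$v\in S_{k+m+n}$. Replace the $1$s by $1,\ldots,k$ and the $0$s by
$k+m+1,k+m+2,\ldots$, each from left to right; replace $A_p$ by $k+p$; and
append the unused values in increasing order. The conditions in (F) then
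all lie in the first $k+m$ rows and $n$ columns. Those in a row $p<k$ have
bound $\min(p,\rho_w(0,q))$, so follow from those in row $k$. Hence
$Z^m_w$ and $\overline X_v$ agree up to vector space factors, and have the
same class and codimension. Now (D), with $\pi_j^2=\pi_j$, says that
\begin{equation}\label{eq:sort}
  \pi_jG^m_w=G^m_{w'},\quad\text{where $w'$ is $w$ with places $j,j+1$
  put in weakly increasing order.}
\end{equation}

\subsection{The section $C=I$}

Let $St$ be the space of $k\times n$ matrices of rank $k$, and define
$\iota:St\to\MM$ by $\iota(M)=\binom MI$. This map is equivariant for the
subgroup $GL(k)\times T$ on which $t'=t$. It gives a ring homomorphism
$$ \iota^*: K_{GL(k)\times T\times T}(\MM)\to K_{GL(k)\times T}(St)=K_T(\Grkn),
   \qquad x_i\mapsto y_i,\quad y_i\mapsto y_i. $$
Let $Y^m_w:=\{\rowspan M:\iota(M)\in Z^m_w\}$, with the reduced structure.

\begin{Lemma}\label{lem:transverse}
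  We have $\iota^*G^m_w=[Y^m_w]$. If $Y^m_w$ is nonempty, then it is
  irreducible, has the same codimension as $Z^m_w$, and its general point
  attains all the rank bounds.
\end{Lemma}

\begin{proof}
  Let $B_-$ be the lower triangular group and $U$ the upper unitriangular
  group in $GL(n)$. By the LU decomposition,
  $$ B_-\times U\times St\to\MM,\qquad (l,u,M)\mapsto\binom{Mu}{lu} $$
  is an isomorphism onto an open set $\Omega\supseteq\iota(St)$. The
  projection $\theta:\Omega\to St$ is smooth and
  $GL(k)\times T$-equivariant, and $\theta\circ\iota$ is the identity.

  Let $\widetilde Y\subseteq St$ be the preimage of $Y^m_w$. Since $l$ and
  $u$ do not affect the rank of any $N_{p,q}$, we have
  $Z^m_w\cap\Omega=\theta^{-1}(\widetilde Y)$ as sets. Both sides are
  reduced, so they agree as schemes. Therefore
  $\iota^*G^m_w=\iota^*\theta^*[\widetilde Y]=[\widetilde Y]$.

  The remaining claims pass from $Z^m_w$ to $\widetilde Y$, because
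  $Z^m_w\cap\Omega\cong B_-\times U\times\widetilde Y$. (The rank bounds
  are attained generically on $\overline X_v$, as they are attained at
  the permutation matrix.)
\end{proof}

\begin{Lemma}\label{lem:sections}
  \begin{enumerate}
  \item $Y^n_{w(f)}=\Pi_f$, and this is nonempty.
  \item $Y^0_\lambda=X^\lambda$.
  \item If $w_q=0$ for some $q\leq m$, then $Y^m_w$ is empty.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Clearing columns with the rows of $I$ gives
  \begin{equation}\label{eq:rank}
    \rank\iota(M)_{p,q}=
    \begin{cases} q &\text{if } q\leq p,\\
      p+\rank M_{[p+1,q]} &\text{if } q>p.\end{cases}
  \end{equation}
  Since $\rho_{w(f)}(p,q)=q-\#\{a: p<a\leq f(a)\leq q\}$, the conditions
  with $q\leq p$ are vacuous and the others are those defining $\Pi_f$.
  They hold for any $M\in St$ whose columns in $\dom f$ vanish. This proves
  (1), and (2) is the definition. In (3),
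  $\rho_w(q,q)<q=\rank\iota(M)_{q,q}$.
\end{proof}

\section{The main theorems: one row at a time}\label{sec:main}

\subsection{Placing a row of tiles}

Let $w$ be an $m$-string, $m\geq1$. A \defn{row over $w$} is a horizontal
strip $R$ of $n$ plain tiles with South labels $w$, with $0$ at its West
end, and with $A_m$ or $0$ at its East end according as $A_m$ does or does
not occur in $w$. Each tile conserves labels, so the North labels form an
$(m-1)$-string $\north(R)$.

Put $z_j:=\exp(y_j-x_m)$. Give a tile in column $j$ the weight $1-z_j$ if
it is equivariant, $z_j$ if a fusor, $-1$ if a displacer, and $1$ otherwise.
Let $\wt(R)$ be the product of these weights.

\begin{Proposition}\label{prop:row}
  $\displaystyle G^m_w=\sum_{R\text{ \rm over }w}\wt(R)\,G^{m-1}_{\north(R)}$.
\end{Proposition}

\begin{proof}
  Suppose first that $w$ is weakly decreasing, and begins with exactly $r$
  $0$s. Then $Z^m_w$ is the coordinate subspace on which $N_{p,q}=0$
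  whenever $p\leq m$ and $w_q>A_p$; each other bound just counts the
  columns of $N_{p,q}$ not forced to vanish.

  A row over $w$ begins with $r$ equivariant tiles. It has no fusors, so
  once a vertical edge is nonzero, so are all those to its East. If $A_m$
  does not occur in $w$, the remaining tiles must therefore be straight.
  If it does occur, it is $w_{r+1}$, and its pipe must turn East at once
  and go straight to the end. Either way there is exactly one row. Its
  weight is $\prod_{j\leq r}(1-z_j)$, and $\north(R)$ is $w$ with any $A_m$
  changed to $0$, again weakly decreasing. The subspace $Z^m_w$ is cut from
  $Z^{m-1}_{\north(R)}$ by $C_{m1}=\cdots=C_{mr}=0$, so the formula holds.

  Every string can be reached from a weakly decreasing one by sorting
  adjacent descents. So consider two strings that have $ba$ and $ab$ in
  places $j,j+1$, with $a<b$, and agree elsewhere. By \eqref{eq:sort} it
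  suffices to show that $\pi:=\pi_j$ takes the sum for the first string to
  the sum for the second. Write $z=z_j$ and $z'=z_{j+1}$. From
  $\pi H=(z'H-z\,\sigma_jH)/(z'-z)$ we get
  \begin{equation}\label{eq:leibniz}
    \pi(zH)=z'(\pi H-H).
  \end{equation}

  Dots and fusors are the tiles across which the vertical label switches
  between zero and nonzero. The parity of their number is thus fixed by the
  East end of the row, which is the same for both strings, and we may negate
  both weights. The weights are now uniform:
  \begin{quote}
    a straight tile has weight $1$; a bent tile in column $q$ has weight
    $-z_q$ if its South label is $0$, and $-1$ otherwise.
  \end{quote}
  Here the equivariant tile is counted twice, once as straight and once as bent.

  Fix the tiles West of column $j$, and let $c$ be the resulting West label
  of column $j$. Let $F_{ba}$ and $F_{ab}$ be the corresponding parts of the
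  two sums. The tiles in columns $j,j+1$ have North labels $\alpha,\beta$
  and final East label $\delta$, some rearrangement of $a,b,c$. Define
  $$ \br{\alpha\beta}{\delta}:=\sum\
     (\text{weight of the tiles outside columns }j,j+1)\ G^{m-1}_{\north}, $$
  summed over the ways to finish the row from $\delta$, with $\alpha,\beta$
  in places $j,j+1$ of the North string. Those weights do not involve
  $y_j,y_{j+1}$. So by \eqref{eq:sort}, \emph{$\pi$ acts on
  $\br{\alpha\beta}{\delta}$ by sorting $\alpha,\beta$}.

  \emph{Case $b\neq0$.} Neither string admits a pair of tiles unless $c>b$,
  and then
  \begin{align*}
    F_{ba}&=\br{ba}{c}-\br{bc}{a}-\br{ca}{b}+\br{cb}{a},\\
    F_{ab}&=\br{ab}{c}-\br{ac}{b}.
  \end{align*}
  Under $\pi$ the second and fourth terms of $F_{ba}$ cancel, and the others
  give $F_{ab}$.

  \emph{Case $b=0$.} Let $\chi$ be $1$ if $c>a$, and $0$ otherwise. Then
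  \begin{align*}
    F_{0a}&=\chi\,\big(\br{0a}{c}-\br{0c}{a}\big)
            -z\,\big(\br{ca}{0}-\br{c0}{a}\big),\\
    F_{a0}&=\chi\,\big(\br{a0}{c}-\br{c0}{a}\big)
            -\chi z'\,\big(\br{ac}{0}-\br{ca}{0}\big).
  \end{align*}
  The operator $\pi$ takes the first parenthesis of $F_{0a}$ to that of
  $F_{a0}$. By \eqref{eq:leibniz} it kills $z\br{c0}{a}$, and takes
  $z\br{ca}{0}$ to $\chi z'(\br{ac}{0}-\br{ca}{0})$. So $\pi F_{0a}=F_{a0}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of theorem \ref{thm:KT}]
  By lemmas \ref{lem:transverse} and \ref{lem:sections},
  $[\Pi_f]=\iota^*G^n_{w(f)}$. Expand this using proposition \ref{prop:row}
  for $m=n,n-1,\ldots,1$, stacking each row on the previous one and
  discarding terms as follows.

  Suppose that the string under row $m$ agrees with $w(f)$ in its first $m$
  places, as it does for $m=n$. In particular those entries are nonzero. If
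  one of the first $m-1$ tiles of the row $R$ is bent, then the leftmost such
  has West label $0$, hence North label $0$. In that case
  $\iota^*G^{m-1}_{\north(R)}=0$ by lemma \ref{lem:sections}(3), and we
  discard the term. In the other rows the first $m-1$ tiles are straight.
  Then $(m,m)$ has West label $0$ and South label $w(f)_m$, and $\north(R)$
  agrees with $w(f)$ in its first $m-1$ places, so we can continue.

  What remains, on ignoring the straight tiles below the diagonal, is a sum
  over exactly the plain tilings of proposition \ref{prop:local}. Since
  $\iota^*$ sends $x_i$ to $y_i$, it sends the product of the row weights to
  $(-1)^{\fusing(P)}\wt_K(P)$. It sends $G^0_{\lambda(P)}$ to
  $[X^{\lambda(P)}]$. This proves the formula.

  For \eqref{eq:dim}, write $\lambda=\lambda(P)$ and count incidences between
  tiles and nonzero pipes. The pipe $A_i$ visits $n+1-i$ tiles, and a
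  $1$-pipe ending in column $j$ visits $j$. Each tile holds one nonzero pipe,
  except for the equivariant tiles, which hold none, and the tiles counted in
  proposition \ref{prop:local}, which hold two. Hence
  $$ \sum_{i\in\dom f}(n+1-i)+\sum_{\lambda_j=1}j
     \ =\ \binom{n+1}2-\eq(P)+\fusing(P)+\inv(w(f)). $$
  By (F) and lemma \ref{lem:transverse},
  $\codim X^\lambda=\sum_{\lambda_j=1}j-\binom{k+1}2$ and
  \begin{align*}
    \codim\Pi_f&=\inv(w(f))+\#\{i<i': i\notin\dom f,\ i'\in\dom f\}\\
      &=\inv(w(f))+\sum_{i\notin\dom f}(n+1-i)-\binom{k+1}2.
  \end{align*}
  Together these give $\fusing(P)-\eq(P)=\codim X^\lambda-\codim\Pi_f$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:others}]
  Apply the equivariant Chern character to theorem \ref{thm:KT}. It takes the
  $K_T$-class of a subvariety to its $H^*_T$-class plus terms of higher degree.
  By \eqref{eq:dim}, the term of $P$ begins in degree
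  $\eq(P)+\codim X^{\lambda(P)}=\codim\Pi_f+\fusing(P)$. The part of degree
  $\codim\Pi_f$ is therefore the stated formula, which holds integrally
  because $H^*_T(\Grkn)$ is torsion-free. For $H^*$ and $K$, set every
  $y_i=0$ and use \eqref{eq:dim} for the sign.
\end{proof}

For example, let $f$ be $1\mapsto2$, $3\mapsto4$, so $w(f)=1A_11A_3$. Put
$\xi=\exp(y_4-y_2)$ and $\eta=\exp(y_2-y_1)$. Rows $4$ and $3$ are forced,
and lead to the string $1A_110$. Row $2$ turns this into
$$ (1-\xi)\,(1A_110)+\xi\,(1A_101)+\xi\,(101A_1)-\xi\,(10A_11). $$
Row $1$ changes $A_1$ to $0$, and in the last two terms also replaces the
initial $10$ by $(1-\eta)(10)+\eta\,(01)$. The six pipe dreams sum to
$$ [\Pi_f]=(1-\xi\eta)[X^{1010}]
   +\xi\eta\,\big([X^{1001}]+[X^{0110}]-[X^{0101}]\big). $$

\section{Recovering Vakil's degenerations}\label{sec:vakil}

In this section there are no displacers. A tile is then determined by its
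South and East labels, unless both are $0$.

\subsection{The variety of a slice}

Let $s$ be the slice at $(i,j)$ of an IP pipe dream. Let $e$ be the East label
of $(i,j)$, and $h_1,\ldots,h_n$ the labels on the horizontal edges of $s$.
Thus $h_q$ is the South label of $(q,q)$ for $q<i$, the South label of $(i,q)$
for $i\leq q\leq j$, and the North label of $(i,q)$ for $q>j$. \defn{Mark}
\begin{itemize}
\item if $e\neq0$, the last $q\leq j$ with $h_q=e$, where that pipe entered
  row $i$;
\item if $e=0$, the first $q>j$ with $h_q=0$, if there is one.
\end{itemize}
Replace the marked entry of $h$ by $A_i$. Since the tiles East of $(i,j)$
conserve labels, the result $w$ is an $i$-string, and if $e=0$ then $h$ has
no $A_i$. Now replace the $0$s of $w$, which all lie after place $i$, by
$A_{i+1},A_{i+2},\ldots$ from left to right. The resulting string $\hat w$
is $w(g)$ for an upper triangular partial permutation $g=:g(s)$. This is the
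one drawn with rays and dots in \cite[\S4.1]{K}.

\begin{Lemma}\label{lem:slice}
  In $H^*_T(\Grkn)$, the class $[\Pi_{g(s)}]$ is given by the sum in theorem
  \ref{thm:others}, taken over the ways to tile $(i,j)$ and the later boxes
  starting from $s$.
\end{Lemma}

\begin{proof}
  Apply theorem \ref{thm:others} to $g(s)$. As $A_{i+1},A_{i+2},\ldots$ occur
  in increasing order, the rows below row $i$ are forced. Each of those pipes
  goes North and then East, there are no equivariant tiles, and row $i$ lies
  over $w$. In row $i$ the pipe $A_i$ must run from the marked column to the
  East end. If $e=0$, the other tiles East of column $j$ must be crossings,
  and we have arrived at $s$. If $e\neq0$, we have arrived at the same labels
  as we get from $s$ by placing the forced tiles along the pipe $e$, back to
  the marked column.
\end{proof}

\subsection{The sweep and the shift}

\begin{proof}[Proof of theorem \ref{thm:vakil}]
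  Write $\Pi=\Pi_{g(s)}$. By \eqref{eq:rank}, its condition on $[p+1,q]$ is
  $\rank N_{p,q}\leq\rho_{\hat w}(p,q)$, with $N=\iota(M)$. Let $p\geq i$ and
  $q\geq j$. This condition follows from the one at $(p,q-1)$ if
  $\hat w_q\leq A_p$, and from the one at $(p-1,q)$ if $A_p$ occurs before
  place $q$. One of these always applies when $p>i$. When $p=i$, by the choice
  of the mark, one applies unless $q=j$ and $h_j=e=0$. This proves safety.
  The conditions with $p<i$ or $q<j$ are $\gamma_t$-invariant.

  In case (1), it follows that $\Pi$ is invariant. The tile is a forced
  crossing or dot, and placing it moves neither the mark nor any unmarked
  entry. So $g(s')=g(s)$.

  In case (2), placing the equivariant tile moves the mark to $j$. The recipe
  for $g$ and the proof of lemma \ref{lem:slice} apply to the resulting labels.
  They give a variety $Y$, and as $[Y]\neq0$, the tiling can be completed.
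  The other possible tiles are fusors. Write $\Pi_b$ for the variety obtained
  from the fusor with North label $b$, whenever that tiling can be completed.
  Splitting the sum in lemma \ref{lem:slice} according to the tile at $(i,j)$
  gives
  \begin{equation}\label{eq:transition}
    [\Pi]=(y_i-y_j)[Y]+\sum_b[\Pi_b].
  \end{equation}
  All terms of that sum have the same degree, so $\dim Y=\dim\Pi+1$ and
  $\dim\Pi_b=\dim\Pi$.

  Let $r$ be the rank bound of $\Pi$ on $[i+1,j]$. The string of $Y$ has $A_i$
  in place $j$. By the argument of the first paragraph, $Y$ is cut out by its
  conditions with $p<i$ or $q<j$, which are the same as those of $\Pi$. Thus
  $Y$ is invariant, and
  $$ \Pi=Y\cap\{\rank M_{[i+1,j]}\leq r\}. $$
  Let $D$ be the invariant set $\{\rank M_{[i,j-1]}\leq r\}$. The bound of
  $\Pi$ and $Y$ on $[i,j-1]$ is $r+1$, so $\Pi\not\subseteq D$ by lemma
  \ref{lem:transverse}. The string of $\Pi_b$ comes from that of $Y$ by
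  exchanging the $A_i$ in place $j$ with a smaller label $b$ to its left.
  This raises no bound and lowers the one on $[i,j-1]$, so
  $\Pi_b\subseteq Y\cap D$. The $\Pi_b$ have different rank bounds, so are
  distinct.

  On $\gamma_t\Pi$, for $t\neq0$, the columns
  $M_i-t^{-1}M_j,\,M_{i+1},\ldots,M_{j-1}$ have rank at most $r$. So the shift
  lies in $D$, and $\Pi$ is not invariant. Its sweep is then an irreducible
  subvariety of $Y$ properly containing $\Pi$, and so equals $Y$. By properness,
  $Y$ is the union of the shift and the translates $\gamma_t\Pi$.

  By submodularity of rank,
  $$ \Pi\cap D=Y\cap\big(\{\rank M_{[i,j]}\leq r\}\cup
     \{\rank M_{[i+1,j-1]}<r\}\big) $$
  as sets, and this is invariant. So every $\gamma_t\Pi$ meets $D$ in the same
  set $\Pi\cap D$, whose dimension is less than $\dim\Pi_b$. Hence each $\Pi_b$
  lies in the shift. The shift has pure dimension $\dim\Pi$, and by
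  \eqref{eq:transition} its degree is $\deg\Pi=\sum_b\deg\Pi_b$. It therefore
  has no other components, and each $\Pi_b$ has multiplicity $1$.
\end{proof}

\end{document}
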